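\documentclass[preprint,12pt,authoryear]{elsarticle}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\oc}{\mathsf{c}}
\newcommand{\og}{\mathsf{g}}
\newcommand{\of}{\mathsf{e}}

\begin{document}

\begin{frontmatter}

\title{Bounded Entropy in Games with Many Players:\\ The Randomness Needed for Approximate Equilibria}
\author{Claude}
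\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many fair random bits the players of a finite game need in total to implement an $\epsilon$-Nash equilibrium. For $n$ players with $m$ actions each, the worst-case answer is $\Theta\big(n\log\frac{\log m}{\epsilon}\big)$. Thus the average consumption per player does not grow with the number of players, even though every player must be within $\epsilon$ of a best response. The average also stays bounded when the players must use arbitrary biased sources. Our equilibria are sparse and belong to an explicit list that does not depend on the payoffs. This gives a deterministic algorithm with running time $N^{\mathcal O(\epsilon^{-6}\log^2 m)}$ for a payoff table of size $N$ and any number of players. The proofs use neither sampling nor a fixed point theorem. They combine a dimension count for a discrete Dirac operator with a new commutator bound for product distributions.
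\end{abstract}

\begin{keyword}
Bounded Entropy \sep Approximate Nash Equilibrium \sep Source Simulation \sep Large Games \sep Dirac Operator
\end{keyword}

\end{frontmatter}

\tableofcontents

\section{Introduction}\label{sec:intro}

The equilibria provided by the theorem of \citet{Nash} are mixed, so the players need random sources to play them. When the sources are too poor, it may be impossible to implement any equilibrium \citep{BF,HNU}. This raises a basic question: how much randomness is enough?

The question has been studied most closely for two-player zero-sum repeated games. \citet{NO} and \citet{GV} expressed the long-run max-min value in terms of the entropy available per stage, and \citet{VGa} allowed the source to leak to the opponent. The starting point of the present work is \citet{VGb}, who bounded the rate of convergence to this value and described the approximate equilibria that the two players can reach. Their tool is the simulation of an ideal mixed strategy with a small error in total variation distance. With $n$ players such errors add up. To obtain an $\epsilon$-Nash equilibrium of a one-shot game with $m$ actions per player in this way, each player must simulate with precision about $\epsilon/n$, which takes $\mathcal O(\log(nm/\epsilon))$ fair bits.

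Sampling does better. A mixed action is \emph{$k$-uniform} if its probabilities are multiples of $1/k$. Building on \citet{Alt} and \citet{LMM}, \citet{BBP} proved that a $k$-uniform $\epsilon$-Nash equilibrium exists for every $k>8\epsilon^{-2}\ln(8nm/\epsilon)$. Hence $\mathcal O\big(\log\frac{\log (nm)}{\epsilon}\big)$ bits per player suffice. Exhaustive search then finds an approximate equilibrium in time $N^{\mathcal O(\log m+\log n)}$ for fixed $\epsilon$, where $N=nm^n$ is the size of the payoff table, and in time $N^{\mathcal O(\log\log\log N)}$ if $m$ is fixed as well. The dependence of $k$ on $n$ comes from a union bound over the players, and \citet{BP} asked whether it can be removed. \citet{AB} removed it by letting a small fraction of the players be far from a best response. They also exhibited games in which rounding the unique exact equilibrium to a coarse grid never produces an approximate equilibrium.

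This paper makes two contributions. The first is to determine the total number of fair bits needed when \emph{every} player must be within $\epsilon$ of a best response. In the worst case it is
\begin{equation}\label{eq:intro}
\Theta\Big(n\log\frac{\log m}{\epsilon}\Big),
\end{equation}
with absolute constants. On average, then, a player in an arbitrarily large game needs no more randomness than in a two-player game, up to a constant factor. The average support size is also bounded independently of $n$, and the equilibrium lies in an explicit list. Searching this list is a deterministic algorithm with running time $N^{\mathcal O(\epsilon^{-6}\log^2m)}$ for all $n$ and $m$. In particular, the time is polynomial when $m$ and $\epsilon$ are fixed.

The second contribution concerns players who, as in the model of \citet{GV}, have only a biased source. We show that a bounded average number of source symbols is still enough. The same theorem shows that, for fixed $m$ and $\epsilon$, player $i$ can be given a $k_i$-uniform action with $\sum_ik_i=\mathcal O(n)$. The question of \citet{BP} therefore has a positive answer on average over the players.

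\subsection{A new tool}\label{sec:introtool}

We do not approximate a given equilibrium. Instead, we index a family of simple strategy profiles by configurations $\bx$ of tokens placed on the actions, and we consider a symmetric matrix $\bD$ that moves one token at a time. We subtract from $\bD$ a potential built from functions $\alpha_{ia}(\bx)$, where $\alpha_{ia}$ is enormous if player $i$ can gain $\epsilon$ by deviating to action $a$. A dimension count shows that the resulting matrix has an approximate null vector $\psi$. Under the probability distribution $\psi(\bx)^2$ we then prove that
\[
\E\Big[\text{number of tokens}+\sum_{i,a}\alpha_{ia}^2\Big]=\mathcal O(n)
\]
for fixed $m$ and $\epsilon$, no matter how large the potential is allowed to become. So some configuration has few tokens and leaves no player with a gain of $\epsilon$.

The main obstacle is that one player's payoff depends on all the others. We overcome it with the inequality
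\begin{equation}\label{eq:introcomm}
\|\bD F-F\bD\|\le 3\rho .
\end{equation}
Here $F(\bx)$ is the expectation of any $[-1,1]$-valued function of the action profile, and $\rho$ measures the smoothness of a \emph{single} player's mixed action as a function of her tokens. The right-hand side does not involve $n$.

\medskip\noindent\textbf{Relation of the tool to previous works:} Without the potential, $\bD$ is a supersymmetric harmonic oscillator, as used by \citet{Witten}. Dirac operators with potentials go back to \citet{Callias}. The idea of confining a null vector by a potential that solves a Riccati equation, and therefore blows up, is borrowed from scalar curvature geometry; see \citet{CZ} and the proof of Gromov's cube inequality by \citet{WXY}. Anticommuting signs were combined with a dimension count by \citet{Huang}. Adding weight to actions of positive regret is the idea behind the map of \citet{Nash}. To our knowledge, inequality \eqref{eq:introcomm}, the token model and their application to games are new.

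\medskip
Section~\ref{sec:pre} fixes the notation. Section~\ref{sec:fair} states the results for fair bits, presents the tool and derives the results from it. Section~\ref{sec:biased} treats arbitrary sources. The two statements that make up the tool are proved in the appendices.

\section{Preliminaries}\label{sec:pre}

\subsection{Notations}

We write $[m]=\{1,\dots,m\}$, and $\log$ is the logarithm to base two. The set of probability mass functions (pmfs) on $[m]$ is $\Delta([m])$, and $\|p-p'\|_{TV}=\frac12\sum_a|p(a)-p'(a)|$. For a vector $v\in\R^m$ and a function $f$ on $[m]$, put $v(f)=\sum_av_af(a)$. The variance of $f$ under a pmf $p$ is $\Var_p(f)$. For vector-valued $f$ it means the sum of the variances of the coordinates. The indicator of a point $x$ is $\one_x$. The letter $C$ denotes a positive absolute constant that may change from line to line.

\subsection{Creation and annihilation operators}\label{sec:fock}

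Let $\mathcal M$ be a finite ordered set of \emph{modes}. A \emph{configuration} is a pair $x=(k,z)\in\mathbb Z_{\ge0}^{\mathcal M}\times\{0,1\}^{\mathcal M}$. Throughout, \emph{vectors} are finitely supported real functions of the configuration, with the Euclidean inner product. All our matrices have finitely many nonzero entries in each row and column. A real function of the configuration is identified with the corresponding diagonal matrix. We write $S^*$ for the transpose, $\|S\|$ for the operator norm, $[S,T]=ST-TS$ and $\{S,T\}=ST+TS$.

For $\mu\in\mathcal M$ define
\[
\oc_\mu\one_{(k,z)}=\sqrt{k_\mu}\;\one_{(k-\one_\mu,\,z)},\qquad
\ob_\mu\one_{(k,z)}=z_\mu(-1)^{\sum_{\mu'<\mu}z_{\mu'}}\;\one_{(k,\,z-\one_\mu)} .
\]
The following standard relations are immediate. We have $\oc_\mu^*\oc_\mu=k_\mu$, $\ob_\mu^*\ob_\mu=z_\mu$ and
\begin{equation}\label{eq:ccr}
[\oc_\mu,\oc_{\mu'}^*]=\{\ob_\mu,\ob_{\mu'}^*\}=\one_\mu(\mu'),\qquad [\oc_\mu,\oc_{\mu'}]=\{\ob_\mu,\ob_{\mu'}\}=0 .
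\end{equation}
Moreover, each $\oc_\mu$ and $\oc_\mu^*$ commutes with each $\ob_{\mu'}$ and $\ob_{\mu'}^*$.

We need two chain rules for commutators. A \emph{tent of height $H$} is a function $s\mapsto H\max\{0,1-|s-s_0|/s_1\}$ with $s_1>0$.

\begin{lemma}\label{lem:chain}
Let $S$ be a matrix and $F$ a real function with $\|[S,F]\|\le\sigma$.
\begin{description}
\item[Property 1:] If $\theta'$ is a tent of height $H$, then $\|[S,\theta(F)]\|\le H\sigma$.
\item[Property 2:] If $\sigma\le1$ and all nonzero entries of $S$ have absolute value at least $1$, then $\|e^{-F}Se^{F}-S\|\le C\sigma$.
\end{description}
\end{lemma}

\begin{proof}
The $(x,y)$ entry of $[S,F]$ is $S_{xy}(F(y)-F(x))$. Multiplying each entry by $e^{\mathrm isF(x)}e^{\mathrm itF(y)}$, for real $s$ and $t$, does not change the norm.

To obtain $[S,\theta(F)]$ we multiply the entries by $\int_0^1\theta'\big((1-s)F(x)+sF(y)\big)\,ds$. A tent of height $H$ is the Fourier transform of a complex measure of total variation $H$, namely a modulated Fej\'er kernel. This gives Property 1.

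Under the assumptions of Property 2, $|F(y)-F(x)|\le1$ whenever $S_{xy}\ne0$. Fix a smooth compactly supported function $\zeta$ equal to $(e^s-1)/s$ on $[-1,1]$. To obtain $e^{-F}Se^F-S$ we multiply the entries by $\zeta(F(y)-F(x))$, and $\zeta$ has an integrable Fourier transform.
\end{proof}

\section{Games with many players: the number of fair bits}\label{sec:fair}

\subsection{Problem statement and results}\label{sec:results}

Consider a game with $n$ players, action set $[m]$ for each player, where $m\ge2$, and payoffs $u_i:[m]^n\to[0,1]$. For a profile $p=(p_1,\dots,p_n)$ of independent mixed actions, the \emph{regret} of player $i$ for action $a$ is
\[
r_{ia}(p)=u_i(a,p_{-i})-u_i(p).
\]
The profile is an \emph{$\epsilon$-Nash equilibrium} if $r_{ia}(p)\le\epsilon$ for all $i$ and $a$.

\begin{definition}
A mixed action is \emph{implementable with $t$ bits} if it is the distribution of a deterministic function of $t$ independent fair bits. Equivalently, its probabilities are multiples of $2^{-t}$. Let $\mathsf R(n,m,\epsilon)$ be the least integer $R$ such that every $n$-player $m$-action game has an $\epsilon$-Nash equilibrium in which each $p_i$ is implementable with $t_i$ bits and $\sum_it_i\le R$.
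\end{definition}

\begin{theorem}\label{thm:main}
For all $n,m\ge2$ and $0<\epsilon<1/4$,
\[
\frac nC\,\log\frac{\log m}{\epsilon}\;\le\;\mathsf R(n,m,\epsilon)\;\le\;Cn\log\frac{\log m}{\epsilon}.
\]
\end{theorem}

Theorem~\ref{thm:main} is proved in Section~\ref{sec:proofmain}. The upper bound is the substantial part. It follows from a stronger statement, proved in Section~\ref{sec:proofsparse}.

\begin{theorem}\label{thm:sparse}
Let $0<\epsilon<1/4$. For every $n$-player $m$-action game there are an $\epsilon$-Nash equilibrium $p$ and integers $\ell_1,\dots,\ell_n\ge2$ with
\[
\frac1n\sum_{i=1}^n\ell_i\le\frac{C\log^2m}{\epsilon^6},
\]
such that $p_i$ is supported on at most $\ell_i$ actions and is implementable with at most $C\log\ell_i$ bits.
\end{theorem}

The construction has the following algorithmic consequence, proved in Section~\ref{sec:proofalg}.

\begin{theorem}\label{thm:alg}
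Let $0<\epsilon<1/4$ be rational and let $N=nm^n$. There is an explicit list of at most
\begin{equation}\label{eq:list}
\min\Big\{N^{C\epsilon^{-6}\log^2m},\ \Big(\frac{\log m}{\epsilon}\Big)^{Cnm}\Big\}
\end{equation}
profiles that contains an $\epsilon$-Nash equilibrium of every $n$-player $m$-action game. For rational payoffs, a deterministic algorithm finds such an equilibrium in time polynomial in \eqref{eq:list} and the input length.
\end{theorem}

For fixed $m$, the second bound in \eqref{eq:list} is $N^{\mathcal O(\log(1/\epsilon))}$. The exponent must grow with $m$: already for two players and small fixed $\epsilon$, a list that is independent of the payoffs needs $m^{\Omega(\log m)}$ entries \citep{DP}.

\begin{remark}
Suppose the game is repeated and player $i$ receives $t_i$ fresh private bits per stage. Playing $p$ at every stage is then an $\epsilon$-Nash equilibrium for the average payoff, for every horizon. These strategies ignore the opponents' past actions, so they are autonomous in the sense of \citet{VGb}.
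\end{remark}

\begin{remark}
The division of the bits among the players depends on the game. Our theorems bound the average of the $t_i$, and we do not claim a bound on their maximum that is independent of $n$. We also do not claim that the factor $\epsilon^{-6}\log^2m$ in Theorems~\ref{thm:sparse} and~\ref{thm:alg} is optimal. When $\log n$ is small compared with $\log^2m$, the list of \citet{BBP} is shorter.
\end{remark}

\subsection{A technical tool: equilibria from smooth rules}\label{sec:tool}

Fix an integer $L\ge0$. We first describe one player. Her modes are the pairs $(a,d)$ with $a\in[m]$ and $0\le d\le L$. In a configuration $x=(k,z)$, the number of \emph{tokens of depth $d$ on action $a$} is
\[
q_{a,d}=k_{a,d}+z_{a,d}\quad(d<L),\qquad q_{a,L}=k_{a,L}.
\]
Note that $z_{a,L}$ is not counted. The \emph{weights} and the \emph{size} of $x$ are
\[
w_a=\sum_{d}64^{-d}q_{a,d},\qquad W=\sum_aw_a,\qquad |x|=\sum_{a,d}2^dq_{a,d}.
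\]
Put $h_d=2^d$ for $d<L$ and $h_L=1$. With the convention $\oc_{a,L+1}=0$, define
\begin{equation}\label{eq:D}
\og_{a,d}=h_d\big(2^d\oc_{a,d}-2^{d+1}\oc_{a,d+1}\big),\qquad
D=\sum_{a,d}\big(\ob_{a,d}^*\og_{a,d}+\og_{a,d}^*\ob_{a,d}\big).
\end{equation}

The nonzero entries of the symmetric matrix $D$ correspond to \emph{moves}. For $j\in\{d-1,d\}$ with $j\geq 0$, a move of \emph{type} $(a,j,d)$ joins two configurations that differ only in the pair $(z_{a,j},k_{a,d})$. This pair equals $(0,k)$ at one end and $(1,k-1)$ at the other, for some $k\ge1$. For such a move,
\begin{equation}\label{eq:entry}
1\le|D_{xy}|=h_j2^d\sqrt k\le4^d\sqrt k .
\end{equation}
The moves of any one type form a matching.

\begin{definition}\label{def:rule}
A \emph{rule} is a map $x\mapsto P_x\in\Delta([m])$ that depends on $x$ only through the weights $w=(w_1,\dots,w_m)$. Write $P(f)$ for the function $x\mapsto P_x(f)$. The rule is \emph{$\rho$-smooth} if, for every $f:[m]\to\R$,
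\begin{align}
\big\|[D,P(f)]\psi\big\|^2&\le\rho^2\sum_x\Var_{P_x}(f)\,\psi(x)^2&&\text{for all vectors }\psi,\label{eq:S1}\\
\sum_y|D_{xy}|\big(P_y(f)-P_x(f)\big)^2&\le\rho\,\Var_{P_x}(f)&&\text{for all }x.\label{eq:S2}
\end{align}
\end{definition}

For $n$ players we use the modes $(i,a,d)$ in lexicographic order. A configuration is then a tuple $\bx=(x_1,\dots,x_n)$. Let $D_i$ be defined by \eqref{eq:D} with the modes of player $i$, and let $\bD=\sum_iD_i$. If the configurations of the other players are fixed, $D_i$ acts as $\pm D$. The matrices $D_i$ anticommute with one another, and $D_i$ commutes with every function that does not depend on $x_i$.

\begin{lemma}\label{lem:comm}
Let $P^1,\dots,P^n$ be $\rho$-smooth rules and let $f:[m]^n\to[-1,1]$. Let $F(\bx)$ be the expectation of $f$ under $P^1_{x_1}\times\dots\times P^n_{x_n}$. Then $\|[\bD,F]\|\le3\rho$.
\end{lemma}

Lemma~\ref{lem:comm} is proved in \ref{app:comm}. It is the key input to the following existence statement, which is proved in \ref{app:exist}.

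\begin{proposition}\label{prop:exist}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $L\ge0$, $0<\epsilon\le1$, $K\ge20/\epsilon$ and $\rho=c_0\epsilon^2/\log m$. Let $P^1,\dots,P^n$ be $\rho$-smooth rules such that
\begin{equation}\label{eq:prop}
\|P^i_x-w/W\|_{TV}\le\epsilon/10\qquad\text{whenever }W\ge K .
\end{equation}
Then, for every game, there is a configuration $\bx$ with $\sum_i|x_i|\le300Kn$ such that $(P^1_{x_1},\dots,P^n_{x_n})$ is an $\epsilon$-Nash equilibrium.
\end{proposition}

\begin{discussion}
The potential used in the proof asks for many tokens on actions of large regret and for almost none on the others. This request can never be met, because a player's regrets average to zero under her own mixed action. The mismatch is proportional to the number of tokens requested, and this keeps the configuration small. A new token enters at depth $L$, where its weight is negligible, and gains weight one step at a time. The probability of an action therefore never jumps by a large factor, which is what allows a sparse rule to be smooth. Deep tokens are expensive to implement, but they count heavily in $|x|$ and are therefore rare.
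\end{discussion}

\subsection{Proof of Theorem~\ref{thm:sparse}}\label{sec:proofsparse}

It suffices to produce a $2\epsilon$-Nash equilibrium. Let $\rho$ be as in Proposition~\ref{prop:exist}, and put
\[
\beta=\epsilon/30,\qquad \kappa=\big\lceil C_1/(\beta\rho^2)\big\rceil,\qquad K=2\kappa/\beta,
\]
where $C_1\ge4$ is a large absolute constant. Thus $K\le C\epsilon^{-6}\log^2m$. The depth $L$ will be chosen at the end, subject to $m\,64^{-L}\le1$. No constant below depends on it.

\medskip\noindent\textbf{The rule.} We need a smooth substitute for $1/Z$ that maps dyadic rationals to dyadic rationals. For an integer $j\ge1$, let $\lambda_j$ be $(1-\beta)/(j+1)$ rounded down to a multiple of $2^{-\lceil3\log j\rceil}$. For $0\le s<1$ define the quadratic spline
\begin{equation}\label{eq:phi}
\phi(j+s)=\tfrac12\big[(1-s)^2\lambda_j+(1+2s-2s^2)\lambda_{j+1}+s^2\lambda_{j+2}\big].
\end{equation}
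This is a convex combination of $\lambda_j,\lambda_{j+1},\lambda_{j+2}$. The function $\phi$ is continuously differentiable, with
\[
\phi'(j+s)=(1-s)(\lambda_{j+1}-\lambda_j)+s(\lambda_{j+2}-\lambda_{j+1}).
\]
The rounding error in $\lambda_j$ is at most $j^{-3}$, and $\kappa\ge4/\beta$. Hence, for $Z\ge\kappa$,
\begin{equation}\label{eq:phibounds}
1-2\beta\le Z\phi(Z)\le1-\beta,\qquad|\phi'(Z)|\le CZ^{-2},\qquad|\phi''(Z)|\le CZ^{-3},
\end{equation}
where the last bound holds away from the integers.

Given a configuration $x$, put $v_a=w_a+64^{-L}$ and $Z=\kappa+\sum_av_a$. Every player uses the rule
\begin{equation}\label{eq:rule}
P_x(a)=\phi(Z)v_a\quad(a\ge2),\qquad P_x(1)=1-\sum_{a\ge2}P_x(a).
\end{equation}
By \eqref{eq:phibounds}, $P_x(1)\ge\beta+\phi(Z)v_1$. If $W\ge K$, then $W/Z\ge1-\beta$, so $P_x(a)\ge(1-3\beta)w_a/W$ for every $a$. This gives \eqref{eq:prop}. We now check that the rule is $\rho$-smooth.

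\medskip\noindent\textbf{Estimates for one action.} Let $x$ and $y$ be joined by a move of type $(a,j,d)$, with $k$ as in \eqref{eq:entry}, and put $\delta_{xy}=v_a(y)-v_a(x)$. If $j<L$, the move exchanges a token of depth $d$ and a token of depth $j$. If $j=L$, it creates or deletes a token of depth $L$. In either case $|\delta_{xy}|\le\min\{1,64^{1-d}\}$. Moreover, $v_a\ge k\,64^{-d}$ at both ends of the move; for $j=L$ this uses the extra term $64^{-L}$ in $v_a$. Together with \eqref{eq:entry}, these facts give
\[
|D_{xy}\delta_{xy}|\le64\cdot2^{-d}\sqrt{v_a(x)},\qquad|\delta_{xy}|\le8\sqrt{v_a(x)} .
\]
For each $a$ and $d$ there are at most two types, and each type is a matching. Summing over $d$, we obtain for every $x$ and every vector $\xi$
\begin{equation}\label{eq:oneaction}
\sum_{y:\ \text{move at }a}|D_{xy}|\,\delta_{xy}^2\le Cv_a(x),\qquad
\big\|[v_a,D]\xi\big\|\le C\big\|\sqrt{v_a}\,\xi\big\| .
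\end{equation}
The matrix $[v_a,D]$ is skew-symmetric and involves only the terms of \eqref{eq:D} with action $a$. For distinct actions these matrices anticommute. Therefore $\Gamma(f)=\sum_af(a)[v_a,D]$ satisfies
\begin{equation}\label{eq:Gamma}
\|\Gamma(f)\xi\|^2=\sum_af(a)^2\big\|[v_a,D]\xi\big\|^2\le C\big\langle\xi,\,v(f^2)\,\xi\big\rangle .
\end{equation}

\medskip\noindent\textbf{Smoothness.} Adding a constant to $f$ changes neither \eqref{eq:S1} nor \eqref{eq:S2}, so assume $f(1)=0$. Then $P(f)=\phi(Z)v(f)$. Since $P_x(1)\ge\beta$, the Cauchy--Schwarz inequality gives $P_x(f)^2\le(1-\beta)P_x(f^2)$, that is, $\beta P_x(f^2)\le\Var_{P_x}(f)$. Put $\gamma_a=|f(a)|+|v(f)|/Z$. Using $v(f)^2\le Z\,v(f^2)$ and \eqref{eq:phibounds}, we get at every $x$
\begin{equation}\label{eq:var}
\frac1{Z^2}\sum_av_a\gamma_a^2\le\frac{4v(f^2)}{Z^2}\le\frac{8}{\beta\kappa}\Var_{P_x}(f).
\end{equation}

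For a move from $x$ to $y$ at action $a$, Taylor's formula and \eqref{eq:phibounds} give
\begin{equation}\label{eq:taylor}
P_y(f)-P_x(f)=\delta_{xy}\big(\phi(Z)f(a)+\phi'(Z)v(f)\big)+\varrho_{xy},\qquad|\varrho_{xy}|\le\frac{C\delta_{xy}^2\gamma_a}{Z^2},
\end{equation}
where $Z$, $v$ and $\gamma_a$ are evaluated at $x$. In particular, $|P_y(f)-P_x(f)|\le C|\delta_{xy}|\gamma_a/Z$. By \eqref{eq:oneaction} and \eqref{eq:var}, the left side of \eqref{eq:S2} is at most $C\Var_{P_x}(f)/(\beta\kappa)$.

Equation \eqref{eq:taylor} also says that
\[
[P(f),D]=\Gamma(f)\,\phi(Z)+\Gamma(1)\,\phi'(Z)v(f)+S,\qquad S_{yx}=D_{yx}\varrho_{xy},
\]
where $1$ is the constant function. We claim that each of the three terms, applied to $\psi$, has squared norm at most
\begin{equation}\label{eq:target}
C\Big\langle\psi,\ Z^{-2}\sum_av_a\gamma_a^2\ \psi\Big\rangle .
\end{equation}
For the first two terms this follows from \eqref{eq:Gamma} and \eqref{eq:phibounds}. For the third, the Cauchy--Schwarz inequality gives
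\[
|(S\psi)(y)|^2\le C\Big(\sum_x\frac{|D_{xy}|\delta_{xy}^2}{Z(x)}\Big)\Big(\sum_x\frac{|D_{xy}|\delta_{xy}^2\,\gamma_a(x)^2}{Z(x)^3}\,\psi(x)^2\Big),
\]
where $a$ is the action of the move joining $x$ and $y$. The first factor is bounded, by \eqref{eq:oneaction} applied at $y$ and the inequality $Z(x)\ge Z(y)-1$. Summing over $y$ and using \eqref{eq:oneaction} at $x$ proves the claim. By \eqref{eq:target} and \eqref{eq:var}, inequality \eqref{eq:S1} holds with $C/(\beta\kappa)$ in place of $\rho^2$. If $C_1$ is large enough, then $C/(\beta\kappa)\le\rho^2\le\rho$, and the rule is $\rho$-smooth.

\medskip\noindent\textbf{The equilibrium.} Proposition~\ref{prop:exist} gives a configuration $\bx$ with $\sum_i|x_i|\le300Kn$ for which $(P_{x_1},\dots,P_{x_n})$ is an $\epsilon$-Nash equilibrium. Define $p_i$ by formula \eqref{eq:rule} at $x_i$, but with $w_a$ in place of $v_a$ and $\kappa+W$ in place of $Z$. By \eqref{eq:phibounds}, $\|p_i-P_{x_i}\|_{TV}\le Cm\,64^{-L}$. Hence every regret changes by at most $Cnm\,64^{-L}$. We choose $L$ so that this is at most $\epsilon$. Then $p$ is a $2\epsilon$-Nash equilibrium.

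Put $\ell_i=\kappa+|x_i|$, so that $\sum_i\ell_i\le301Kn$. The support of $p_i$ has at most $1+|x_i|\le\ell_i$ elements. Let $d$ be the largest depth of a token of player $i$, or $0$ if she has none. Then $2^d\le\ell_i$ and $\kappa+W\le\ell_i$, and all her weights are multiples of $2^{-6d}$. By \eqref{eq:phi}, her probabilities are multiples of $2^{-t_i}$ with
\[
t_i=18d+1+\lceil3\log(\ell_i+2)\rceil\le C\log\ell_i .
\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\noindent\textbf{Upper bound.} By Theorem~\ref{thm:sparse} and the concavity of the logarithm,
\[
\sum_it_i\le Cn\log\Big(\frac1n\sum_i\ell_i\Big)\le Cn\log\frac{\log m}{\epsilon}.
\]

\noindent\textbf{Lower bound.} Form $\lfloor n/2\rfloor$ disjoint pairs of players, and let each pair play a constant-sum game. We duplicate actions if necessary, so that every player has $m$ of them. Let $v$ be the value of this game to its first player, Alice. In an $\epsilon$-Nash equilibrium she earns at least $v-\epsilon$, and her opponent can lower her payoff by at most $\epsilon$. So her mixed action secures $v-2\epsilon$. Suppose it is implementable with $t$ bits. We consider two games.

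The first is the subset game of \citet{Alt}. Let $s=\lfloor(1+\log m)/2\rfloor\geq 1$, so that $2s\le\binom{2s}{s}\le2^{2s-1}\le m$. Alice picks an element of $[2s]$ and her opponent picks an $s$-element subset. She receives $1$ if her element lies outside the subset, and $0$ otherwise. The value is $1/2$, while a mixed action supported on at most $s$ elements secures only $0$. Since $\epsilon<1/4$, we get $2^t\ge s+1$. Hence $t\ge\max\{1,\log\log m-1\}$.

In the second game, Alice's payoff matrix is diagonal with entries $1$ and $1/2$. The value is $1/3$, and playing the first action with probability $\pi$ secures $\min\{\pi,(1-\pi)/2\}$. Thus $|\pi-1/3|\le4\epsilon$. A multiple of $2^{-t}$ is at distance at least $2^{-t}/3$ from $1/3$, so $t\ge\log(1/\epsilon)-4$.

Using the better of the two games,
\[
\mathsf R(n,m,\epsilon)\ge\Big\lfloor\frac n2\Big\rfloor\max\Big\{1,\ \log\log m-1,\ \log\frac1\epsilon-4\Big\}\ge\frac n{21}\log\frac{\log m}{\epsilon}.
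\]
This completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:alg}}\label{sec:proofalg}

Run the construction of Section~\ref{sec:proofsparse} with $\epsilon/2$ in place of $\epsilon$. The resulting profile is an explicit function of the array $q=(q_{i,a,d})$ of token counts. Its size $|q|=\sum2^dq_{i,a,d}$ is at most $300Kn$, where $K\le C\epsilon^{-6}\log^2m$. With $s=1/(2m)$,
\[
\sum_qs^{|q|}\le\prod_{d\ge0}\big(1-s^{2^d}\big)^{-nm}\le(1-2s)^{-nm}\le4^n .
\]
So there are at most $4^n(2m)^{300Kn}\le N^{CK}$ such arrays. This gives the first list.

The second list consists of all profiles implementable with $R$ bits in total, where $R$ is the upper bound of Theorem~\ref{thm:main} rounded up. There are at most $2^{R+n}$ choices of $(t_1,\dots,t_n)$, and at most $2^{m(R+n)}$ profiles for each choice. This gives the second bound in \eqref{eq:list}.

Either list can be enumerated in time polynomial in its bound. Its entries are rational, so their regrets can be computed exactly from the payoff table. \qed

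\section{Approximate Nash equilibria with arbitrary randomness sources}\label{sec:biased}

In general, finitely many tosses of a biased coin cannot produce an exactly fair bit. Theorem~\ref{thm:sparse} therefore does not directly cover other sources. The next theorem applies to any supply of mixed actions that becomes dense as the budget grows.

\begin{definition}
A set $\mathcal S\subseteq\Delta([m])$ is an \emph{$\ell$-net} if for every $p\in\Delta([m])$ there is $p'\in\mathcal S$ with $\max_a|p(a)-p'(a)|\le1/\ell$.
\end{definition}

\begin{theorem}\label{thm:nets}
Let $0<\epsilon\le1$. For each player $i$ and each integer $\ell\ge1$, let $\mathcal S_{i,\ell}$ be an $\ell$-net. Then every $n$-player $m$-action game has an $\epsilon$-Nash equilibrium $p$ with $p_i\in\mathcal S_{i,\ell_i}$ for some integers $\ell_i$ satisfying
\[
\frac1n\sum_{i=1}^n\ell_i\le C\Big(\frac m\epsilon\Big)^6 .
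\]
\end{theorem}

The proof is in Section~\ref{sec:proofnets}. Recall that the R\'enyi entropy of order infinity is $H_\infty(X)=-\log\max_xp_X(x)$.

\begin{corollary}\label{cor:sources}
Let $0<\epsilon\le1$, and consider any $n$-player $m$-action game.
\begin{enumerate}
\item There is an $\epsilon$-Nash equilibrium in which $p_i$ is $k_i$-uniform and $\sum_ik_i\le C(m/\epsilon)^6n$.
\item Suppose that the players have independent private i.i.d.\ sources $X_1,\dots,X_n$ with $H_\infty(X_i)\ge h>0$ per symbol. There is an $\epsilon$-Nash equilibrium in which the action of player $i$ is a deterministic function of $t_i$ symbols of her source, and
\[
\frac1n\sum_{i=1}^nt_i\le1+\frac{6\log(m/\epsilon)+C}{h}.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $U$ be a finite random variable whose atoms have probability at most $1/\ell$. The distributions of the functions of $U$ form an $\ell$-net. To see this, partition $[0,1)$ once into intervals according to the atoms of $U$, and once according to the target pmf. Send each atom to the action whose interval contains its left endpoint. Each probability is then matched to within $1/\ell$.

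For the first claim, take $U$ uniform on $[\ell]$. For the second, let $U$ consist of $\lceil(\log\ell)/h\rceil$ source symbols, and use the concavity of the logarithm.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:nets}}\label{sec:proofnets}

We apply Proposition~\ref{prop:exist} with $L=0$, so that $w_a=k_{a,0}$ and $|x|=W$. Let $\beta=\epsilon/30$, $\kappa=\lceil C_1m^4/(\beta\rho^2)\rceil$ and $K=\kappa/\beta$, where $C_1$ is a large absolute constant. Put $Z=W+\kappa$, which is an integer. For each weight vector choose $P^i_x\in\mathcal S_{i,Z}$ such that
\[
\Big|P^i_x(a)-(1-\beta)\frac{w_a+\kappa/m}{Z}-\frac\beta m\Big|\le\frac1Z\qquad\text{for all }a .
\]
If $W\ge K$, then $\|P^i_x-w/W\|_{TV}\le\beta+\kappa/Z+m/Z\le3\beta$. So \eqref{eq:prop} holds.

All probabilities $P^i_x(a)$ are at least $\beta/(2m)$, and a move changes each of them by at most $C/Z$. Hence, for a move from $x$ to $y$,
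\[
|P^i_y(f)-P^i_x(f)|\le\frac CZ\sum_a\big|f(a)-P^i_x(f)\big|\le\frac{Cm}{Z\sqrt\beta}\sqrt{\Var_{P^i_x}(f)} .
\]
There are $m$ types of moves, each a matching, and $|D_{xy}|\le\sqrt Z$. Therefore \eqref{eq:S1} holds with $Cm^4/(\beta\kappa)$ in place of $\rho^2$, and \eqref{eq:S2} holds with $Cm^3/(\beta\kappa^{3/2})$ in place of $\rho$. For large $C_1$ the rules are $\rho$-smooth.

Proposition~\ref{prop:exist} now gives an $\epsilon$-Nash equilibrium with $\ell_i=|x_i|+\kappa$ and
\[
\frac1n\sum_i\ell_i\le301K\le C\epsilon^{-6}m^4\log^2m\le C(m/\epsilon)^6 .
\]
This completes the proof. \qed

\appendix

\section{Proof of Lemma~\ref{lem:comm}}\label{app:comm}

For $J\subseteq[n]$ and $a\in[m]^J$, define
\[
F_{J,a}(\bx)=\prod_{j\in J}\sqrt{P^j_{x_j}(a_j)}\ \cdot\ \Big(\prod_{j\in J}\big(\one_{a_j}-P^j_{x_j}\big)\times\prod_{j\notin J}P^j_{x_j}\Big)(f),
\]
where the last factor is the integral of $f$ against a product of signed measures. This factor is the $J$-component of $f$ in the orthogonal decomposition of \citet{ES}, evaluated at $a$. By orthogonality, $\sum_{J,a}F_{J,a}(\bx)^2$ equals the expectation of $f^2$. Hence
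\begin{equation}\label{eq:parseval}
\sum_{J,a}F_{J,a}(\bx)^2\le1\qquad\text{for every }\bx .
\end{equation}
Fix a unit vector $\psi$, and put
\[
X_{J,a}=\sum_{j\notin J}[D_j,F_{J,a}],\qquad M_r=\sum_{|J|=r}\ \sum_{a\in[m]^J}\|X_{J,a}\psi\|^2 .
\]
Then $M_0=\|[\bD,F]\psi\|^2$ and $M_n=0$. We will show that, for $0\le r<n$,
\begin{equation}\label{eq:recursion}
M_r\le(r+1)\big(\rho^2+\rho\sqrt{M_{r+1}}\big).
\end{equation}
Since $(r+1)(r+5)\le(r+3)^2$, downward induction then gives $M_r\le\rho^2(r+3)^2$. The case $r=0$ is the lemma.

\medskip\noindent\textbf{An identity.} Fix $J$ and $a$, and write $G=F_{J,a}$, $X=X_{J,a}$ and $X_j=[D_j,G]$. Below, $j$ and $l$ range over the players outside $J$, and $s,s',s''$ range over the actions. The function $G$ is affine in the mixed action of each such player. Thus
\[
G=\sum_sP^l(s)\,G^{l,s},
\]
where $G^{l,s}$ is obtained by letting player $l$ play $s$, and does not depend on $x_l$. Define $G^{j,s'';l,s}$ in the same way for $j\ne l$. Put
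\[
\Lambda_{l,s}=[D_l,P^l(s)],\qquad X^{l,s}=\sum_{j\ne l}[D_j,G^{l,s}].
\]
Then $X_l=\sum_s\Lambda_{l,s}G^{l,s}$. For $j\ne l$, moving $G^{j,s''}$ past $\Lambda_{l,s'}$ gives
\begin{align*}
X_jX_l={}&\sum_{s',s''}\Lambda_{j,s''}\Lambda_{l,s'}\,G^{j,s''}G^{l,s'}\\
&+\sum_{s,s',s''}\Lambda_{j,s''}\,G^{j,s'';l,s}\,[P^l(s),\Lambda_{l,s'}]\,G^{l,s'} .
\end{align*}
The matrices $\Lambda_{j,s''}$ and $\Lambda_{l,s'}$ anticommute. So the first sum changes sign when $j$ and $l$ are exchanged, and it cancels when we add over all $j\ne l$. In the second sum, $\sum_{s''}\Lambda_{j,s''}G^{j,s'';l,s}=[D_j,G^{l,s}]$. Therefore
\[
X^2=\sum_lX_l^2+\sum_l\sum_{s,s'}X^{l,s}\,[P^l(s),\Lambda_{l,s'}]\,G^{l,s'} .
\]
The matrices $X$, $X_l$ and $X^{l,s}$ are skew-symmetric, so
\begin{equation}\label{eq:split}
\|X\psi\|^2\le\sum_l\|X_l\psi\|^2+\sum_l|T_l|,\qquad
T_l=\sum_{s,s'}\big\langle X^{l,s}\psi,\ [P^l(s),\Lambda_{l,s'}]\,G^{l,s'}\psi\big\rangle .
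\end{equation}

\medskip\noindent\textbf{Bounding the terms.} Fix $l$. Let $\psi_x$ be the restriction of $\psi$ to the configurations with $x_l=x$. The matrices $G^{l,s}$ and $X^{l,s}$ do not change $x_l$, and
\begin{align*}
F_{J\cup\{l\},(a,s)}&=\sqrt{P^l(s)}\,\Big(G^{l,s}-\sum_{s'}P^l(s')G^{l,s'}\Big),\\
X_{J\cup\{l\},(a,s)}&=\sqrt{P^l(s)}\,\Big(X^{l,s}-\sum_{s'}P^l(s')X^{l,s'}\Big).
\end{align*}
Consequently,
\begin{align*}
\Phi_l&:=\sum_s\big\|F_{J\cup\{l\},(a,s)}\psi\big\|^2=\sum_x\Var_{P^l_x}\big(s\mapsto G^{l,s}\psi_x\big),\\
\Xi_l&:=\sum_s\big\|X_{J\cup\{l\},(a,s)}\psi\big\|^2=\sum_x\Var_{P^l_x}\big(s\mapsto X^{l,s}\psi_x\big).
\end{align*}
Applying \eqref{eq:S1} for each fixed configuration of the other players gives $\|X_l\psi\|^2\le\rho^2\Phi_l$.

Next, write $\pi_{xy}=P^l_y-P^l_x$. The block of $[P^l(s),\Lambda_{l,s'}]$ that maps $\{x_l=y\}$ to $\{x_l=x\}$ is $-D_{xy}\pi_{xy}(s)\pi_{xy}(s')$ times an isometry. Hence
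\[
|T_l|\le\sum_{x,y}|D_{xy}|\ \Big\|\sum_s\pi_{xy}(s)X^{l,s}\psi_x\Big\|\ \Big\|\sum_{s}\pi_{xy}(s)G^{l,s}\psi_y\Big\| .
\]
Inequality \eqref{eq:S2} extends to vector-valued functions by summing over coordinates. Apply the Cauchy--Schwarz inequality, and then use \eqref{eq:S2} at $x$ for the first factor and at $y$ for the second. This gives $|T_l|\le\rho\sqrt{\Xi_l\Phi_l}$.

Finally, sum \eqref{eq:split} over all $J$ of size $r$ and all $a$. Each set of size $r+1$ arises as $J\cup\{l\}$ in $r+1$ ways. So the terms $\Xi_l$ add up to $(r+1)M_{r+1}$, and by \eqref{eq:parseval} the terms $\Phi_l$ add up to at most $r+1$. One more application of the Cauchy--Schwarz inequality yields \eqref{eq:recursion}. \qed

\section{Proof of Proposition~\ref{prop:exist}}\label{app:exist}

We write $\nu=(i,a)$ for a player together with one of her actions. Let $r_\nu(\bx)$ be the corresponding regret at the profile $(P^1_{x_1},\dots,P^n_{x_n})$. It is the expectation of a $[-1,1]$-valued function of the action profile, so $\|[\bD,r_\nu]\|\le3\rho$ by Lemma~\ref{lem:comm}.

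\medskip\noindent\textbf{Step 1: the square of $\bD$.} Put
\[
\of_{\nu,d}=2^d\big(h_d\ob_{\nu,d}-h_{d-1}\ob_{\nu,d-1}\big),
\]
where the second term is absent for $d=0$. If $\og_{\nu,j}=\sum_d\Omega_{jd}\oc_{\nu,d}$ is the relation in \eqref{eq:D}, then $\of_{\nu,d}=\sum_j\Omega_{jd}\ob_{\nu,j}$. We have $\bD=Q+Q^*$ with $Q=\sum_{\nu,d}\ob_{\nu,d}^*\og_{\nu,d}$. By \eqref{eq:ccr}, $Q^2=0$ and
\begin{equation}\label{eq:Dsquare}
\begin{split}
\bD^2=\{Q,Q^*\}&=\sum_{\nu,j}\og_{\nu,j}^*\og_{\nu,j}+\sum_{\nu,j,j'}(\Omega\Omega^*)_{jj'}\,\ob_{\nu,j}^*\ob_{\nu,j'}\\
&=\sum_{\nu,d}\big(\og_{\nu,d}^*\og_{\nu,d}+\of_{\nu,d}^*\of_{\nu,d}\big).
\end{split}
\end{equation}
The definitions of $\og$ and $\of$ telescope:
\begin{equation}\label{eq:telescope}
2^d\oc_{\nu,d}=\sum_{j\ge d}\frac{\og_{\nu,j}}{h_j},\qquad h_d\ob_{\nu,d}=\sum_{j\le d}2^{-j}\of_{\nu,j}.
\end{equation}

\medskip\noindent\textbf{Step 2: the potential.} Choose $\tau\in(0,1)$ with $(e^\tau-1)^{-2}>300Kn$. Let $\theta:\R\to\R$ equal $-\ln(m+1)$ on $(-\infty,\epsilon/2]$ and $-\tau$ on $[\epsilon,\infty)$, with $\theta'$ a tent whose support is $[\epsilon/2,\epsilon]$. The height of the tent is at most $4\ln(m+1)/\epsilon$. Define
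\[
\Theta_\nu=\theta(r_\nu),\qquad\alpha_\nu=\frac{e^{\Theta_\nu}}{1-e^{\Theta_\nu}} .
\]
The function $\alpha_\nu$ is bounded, and
\begin{equation}\label{eq:alpha}
\alpha_\nu=1/m\ \text{ where }r_\nu\le\epsilon/2,\qquad\alpha_\nu^2>300Kn\ \text{ where }r_\nu\ge\epsilon .
\end{equation}
For any two configurations $\bx$ and $\mathbf y$,
\[
\alpha_\nu(\mathbf y)-\alpha_\nu(\bx)=\alpha_\nu(\bx)\big(e^{\Theta_\nu(\mathbf y)-\Theta_\nu(\bx)}-1\big)\big(1+\alpha_\nu(\mathbf y)\big).
\]
In matrix form,
\begin{equation}\label{eq:riccati}
[\bD,\alpha_\nu]=\alpha_\nu\big(e^{-\Theta_\nu}\bD e^{\Theta_\nu}-\bD\big)(1+\alpha_\nu).
\end{equation}
By Property 1 of Lemma~\ref{lem:chain}, $\|[\bD,\Theta_\nu]\|\le12\rho\ln(m+1)/\epsilon\le24c_0\epsilon$. For small $c_0$, Property 2 applies because of \eqref{eq:entry}. We fix the absolute constant $c_0$ so small that the middle factor in \eqref{eq:riccati} has norm at most
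\[
\eta=\epsilon/3000 .
\]

Now put
\[
V=\sum_\nu\alpha_\nu\big(\ob_{\nu,L}+\ob_{\nu,L}^*\big),\qquad B=\bD-V .
\]
The weights do not depend on the coordinates $z_{\nu,L}$. So every $\alpha_\nu$ commutes with every $\ob_{\nu',L}$ and $\ob_{\nu',L}^*$. It follows that $V$ is symmetric and $V^2=\sum_\nu\alpha_\nu^2$. In particular, $\|V\|<\infty$.

\medskip\noindent\textbf{Step 3: an approximate null vector.} We show that there is a unit vector $\psi$ with
\begin{equation}\label{eq:null}
\|B\psi\|\le1 .
\end{equation}
Call $\sum_\mu(k_\mu+z_\mu)$ the \emph{degree} of a configuration, and call the configuration even or odd according to the parity of $\sum_\mu z_\mu$. Let $\mathcal H_t$ be the finite-dimensional space spanned by the configurations of degree $t$. The matrix $\bD$ preserves the degree, $V$ changes it by one, and both reverse the parity.

By \eqref{eq:Dsquare} and \eqref{eq:telescope}, there is $\gamma>0$, independent of $t$, such that
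\begin{equation}\label{eq:gap}
\|\bD\xi\|^2\ge\gamma\sum_\mu\big(\|\oc_\mu\xi\|^2+\|\ob_\mu\xi\|^2\big)=\gamma t\|\xi\|^2\qquad(\xi\in\mathcal H_t).
\end{equation}
Thus $\bD$ is injective on $\mathcal H_t$ for $t\ge1$, and so the even and odd parts of $\mathcal H_t$ have the same dimension. The space $\mathcal H_0$ is one-dimensional and even.

Let $\Pi_T$ be the orthogonal projection onto $\mathcal H_0\oplus\dots\oplus\mathcal H_T$. The map $\Pi_TB$ sends the even part of this space to its odd part, whose dimension is smaller by one. Hence this space contains a unit vector $\psi$ with $\Pi_TB\psi=0$, that is, $\bD\psi=\Pi_TV\psi$. By \eqref{eq:gap}, the component $\psi^{(T)}$ of $\psi$ in $\mathcal H_T$ satisfies $\gamma T\|\psi^{(T)}\|^2\le\|V\|^2$. Moreover, $B\psi=-(1-\Pi_T)V\psi^{(T)}$. Therefore $\|B\psi\|\le\|V\|^2/\sqrt{\gamma T}$, and \eqref{eq:null} holds for large $T$.

From now on, $\E$ denotes expectation under the pmf $\psi(\bx)^2$.

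\medskip\noindent\textbf{Step 4: the energy estimate.} Define
\begin{gather*}
A_\nu=\|\alpha_\nu\psi\|^2=\E[\alpha_\nu^2],\\
Y_\nu=\|(\og_{\nu,L}-\alpha_\nu)\psi\|^2+\sum_{d<L}\|\og_{\nu,d}\psi\|^2+\sum_{d\le L}\|\of_{\nu,d}\psi\|^2,
\end{gather*}
and let $A=\sum_\nu A_\nu$ and $Y=\sum_\nu Y_\nu$. Since $h_L=1$ and $\sum_jh_j^{-2}\le3$, equation \eqref{eq:telescope} and the Cauchy--Schwarz inequality give, for every $d$,
\begin{equation}\label{eq:follow}
\|(2^d\oc_{\nu,d}-\alpha_\nu)\psi\|^2\le3Y_\nu,\qquad\|h_d\ob_{\nu,d}\psi\|^2\le2Y_\nu .
\end{equation}

By \eqref{eq:ccr}, $\{\bD,\ob_{\nu,L}\}=\og_{\nu,L}$. Hence
\[
\{\bD,\alpha_\nu\ob_{\nu,L}\}=[\bD,\alpha_\nu]\ob_{\nu,L}+\alpha_\nu\og_{\nu,L}.
\]
The matrix $\{\bD,V\}$ is the sum of these matrices and their transposes. Expanding $B^2=\bD^2+V^2-\{\bD,V\}$ and using \eqref{eq:Dsquare}, we obtain
\[
\|B\psi\|^2=Y-2\sum_\nu\big\langle\psi,[\bD,\alpha_\nu]\ob_{\nu,L}\psi\big\rangle .
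\]
The matrix $\ob_{\nu,L}$ has norm one and commutes with $\alpha_\nu$. So \eqref{eq:riccati} and \eqref{eq:follow} give
\[
\big|\big\langle\psi,[\bD,\alpha_\nu]\ob_{\nu,L}\psi\big\rangle\big|\le\eta\sqrt{A_\nu}\big(\sqrt{2Y_\nu}+\sqrt{A_\nu}\big)\le\eta\big(2A_\nu+Y_\nu/2\big).
\]
With \eqref{eq:null}, this yields $Y\le1+4\eta A+\eta Y$. Therefore
\begin{equation}\label{eq:Y}
Y\le2+\frac{\epsilon A}{375}.
\end{equation}

\medskip\noindent\textbf{Step 5: regrets average to zero.} Let $W_i$ be the total weight of player $i$. For $\nu=(i,a)$, let $I_\nu$ be the indicator of the event $\{r_\nu\le\epsilon/2\}$, and let $I'_\nu$ be the indicator of the event $\{r_\nu\le\epsilon/4,\ W_i\ge K+1\}$.

At every configuration, $\sum_aP^i_{x_i}(a)r_{ia}=0$ and $r_{ia}\ge-1$. So the actions with $r_{ia}\le\epsilon/4$ have total probability at least $\epsilon/(4+\epsilon)\ge\epsilon/5$. By \eqref{eq:prop}, they carry at least a fraction $\epsilon/10$ of the weight when $W_i\ge K+1$. Hence, at every configuration,
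\begin{equation}\label{eq:blackwell}
\sum_aw_{ia}I'_{ia}\ge\frac\epsilon{10}(W_i-K-1).
\end{equation}

We next bound the left side in expectation. Suppose that $I'_\nu(\bx)=1$ and $k_{\nu,d}\ge1$, and decrease $k_{\nu,d}$ by one. This changes the normalized weights of player $i$ by at most $1/W_i\le\epsilon/20$ in total variation, and her total weight remains at least $K$. By \eqref{eq:prop}, her mixed action changes by at most $\epsilon/5+\epsilon/20=\epsilon/4$. The regret $r_\nu$ therefore changes by at most $\epsilon/4$, and $I_\nu=1$ at the new configuration. It follows that
\[
\E[k_{\nu,d}I'_\nu]\le\|I_\nu\oc_{\nu,d}\psi\|^2 .
\]
By \eqref{eq:alpha} and \eqref{eq:follow}, $\|I_\nu2^d\oc_{\nu,d}\psi\|\le\sqrt{3Y_\nu}+1/m$. Also, \eqref{eq:follow} gives $4^d\,\E[z_{\nu,d}]\le2Y_\nu$ for $d<L$. Thus
\[
4^d\,\E[q_{\nu,d}I'_\nu]\le8Y_\nu+\frac2{m^2},\qquad\text{and so}\qquad\E[w_\nu I'_\nu]\le9Y_\nu+\frac3{m^2}.
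\]
Summing \eqref{eq:blackwell} over the players and using $K\ge20/\epsilon$, we get
\[
\sum_i\E[W_i]\le n(K+1)+\frac{10}\epsilon\Big(9Y+\frac{3n}m\Big)\le3Kn+\frac{90Y}\epsilon .
\]
Finally, \eqref{eq:follow} with $d=0$ gives $A_\nu\le2\,\E[k_{\nu,0}]+6Y_\nu\le2\,\E[w_\nu]+6Y_\nu$. Hence
\begin{equation}\label{eq:A}
A\le6Kn+\frac{186Y}\epsilon .
\end{equation}

\medskip\noindent\textbf{Step 6: conclusion.} Substituting \eqref{eq:Y} into \eqref{eq:A} gives $A\le6Kn+372/\epsilon+A/2$. Since $K\geq 20/\epsilon$, we get $A\le50Kn$, and then $Y\le Kn$ by \eqref{eq:Y}. By \eqref{eq:follow}, $4^d\,\E[q_{\nu,d}]\le8Y_\nu+2A_\nu$ for every $d$. Therefore
\[
\E\Big[\sum_i|x_i|+\sum_\nu\alpha_\nu^2\Big]\le\sum_{d\ge0}2^{-d}(8Y+2A)+A\le300Kn .
\]
Some configuration $\bx$ thus satisfies $\sum_i|x_i|+\sum_\nu\alpha_\nu(\bx)^2\le300Kn$. By \eqref{eq:alpha}, all regrets at $\bx$ are smaller than $\epsilon$. \qed

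\end{document}
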